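\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\conv}{convhull}

\begin{document}

\title[Ehrhart polynomials of half-integral polygons]{Ehrhart polynomials of half-integral polygons via the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohnert classified the Ehrhart polynomials of half-integral polygons with quasi-period collapse. The main difficulty is to show that such a polygon with $i\geq 1$ interior lattice points has at most $2i+7$ boundary lattice points, and his proof of this depends on area bounds for planar convex bodies. We give a short proof of the whole classification, in which the pigeonhole principle replaces these area bounds. Only Pick's formula and Ehrhart's theorem with reciprocity are assumed.
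\end{abstract}

\maketitle

\section{Introduction}

The number of lattice points in the integer dilates of a rational polygon can be a polynomial even if some vertices are not lattice points. McAllister and Woods \cite{MAW05} found examples for every denominator, and McAllister and Moriarity \cite{MAM17} studied which polynomials arise. For denominator $2$ the complete answer is due to Bohnert \cite{Boh24}. The purpose of this note is to give a simpler proof of his theorem.

We first fix notation. A \textit{rational polygon} $P\subseteq\R^2$ is a two-dimensional convex hull of finitely many points of $\Q^2$. Its \textit{denominator} is the least $d\in\Z_{\geq1}$ for which $dP$ has its vertices in $\Z^2$. We speak of a \textit{lattice polygon} if $d=1$ and of a \textit{half-integral polygon} if $d=2$. By $l(P)$, $i(P)$ and $b(P)$ we denote the numbers of points of $\Z^2$ in $P$, in its interior and on its boundary. An \textit{affine unimodular transformation} is a map $x\mapsto Ux+z$ with $U\in\mathbf{GL}(2,\Z)$ and $z\in\Z^2$. It preserves the denominator, the area and these three numbers, for $P$ and for all its integer dilates.

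The following two classical theorems are all that we use without proof.

\begin{thm}[{\cite{Ehr62}, \cite{Mac71}, \cite[3.23, 4.1]{BR15}}]\label{Ehrhart}
For a rational polygon $P$ of denominator $d$ there are $d$-periodic functions $c_0,c_1\colon\Z\to\Q$ such that
\[
\ehr_P(t):=\area(P)t^2+c_1(t)t+c_0(t)
\]
satisfies $\ehr_P(k)=l(kP)$ and $\ehr_P(-k)=i(kP)$ for all $k\in\Z_{\geq1}$.
\end{thm}

\begin{thm}[{\cite{Pic99}, \cite[2.8]{BR15}}]\label{Pick}
Every lattice polygon $P$ satisfies
\[
\area(P)=i(P)+\frac{b(P)}2-1.
\]
\end{thm}

If $\ehr_P$ is a polynomial, then $P$ is called \textit{pseudo-integral} and $\ehr_P$ is its \textit{Ehrhart polynomial}. For half-integral polygons this is the same as \textit{quasi-period collapse}. We can now state the classification.

\begin{thm}[{\cite[1.6]{Boh24}}]\label{main}
The Ehrhart polynomials of the pseudo-integral polygons of denominator $2$ are exactly the polynomials
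\[
\left(i+\frac b2-1\right)t^2+\frac b2\,t+1,
\]
where $i$ and $b$ are integers with either $(i,b)=(0,3)$, or $i\geq1$ and $2\leq b\leq 2i+7$.
\end{thm}

The heart of the theorem is the bound $b\leq 2i+7$, which Scott \cite{Sco76} proved for lattice polygons. Some restriction on the denominator is necessary: McAllister and Williford \cite{MAW25} constructed pseudo-integral polygons with $b=5i+4$, and Lis \cite{Lis26} showed that $b$ is unbounded for each $i\geq2$.

Bohnert proves the bound by placing a supposed counterexample in a strip of width $\frac32$ and counting half-integral points there. The count is short. For the strip he quotes \cite[3.1, 3.3, 3.5]{Boh23}, where the area of a convex body is estimated in a case analysis of several pages, according to the number of lattice lines that it meets and the position of its longest slice. Another route to such a strip is taken in \cite[Section 7]{Boh24} and by Bohnert and Springer \cite{BS24}. It passes to the convex hull of the lattice points of the polygon, and needs both Scott's inequality and the classification of lattice polygons without interior lattice points.

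Our contribution is a direct argument for the strip, Lemma \ref{strip}, which needs none of these results. We start from two elementary estimates that appear, for lattice polygons, in Scott's proof (see also \cite{HS09}). Scott applies them in a direction of minimal width. We apply them instead along a longest lattice segment, whose length is the \textit{lattice diameter} of \cite{BF01}. This segment is long by a pigeonhole argument that goes back at least to Rabinowitz \cite{Rab89}, and it also gives a lower bound for the area. The remaining steps are shortened versions of arguments from \cite{Boh24}. We prove all of them and indicate their origin where they occur.

Section 2 contains a criterion for pseudo-integrality and the two estimates. Section 3 settles the cases $b\leq2$ and $i=0$. In section 4 we give the remaining examples, prove the upper bound and deduce Theorem \ref{main}.

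\section{Quasi-period collapse and horizontal slices of half-integral polygons}

When a polygon $P$ is given, we abbreviate $A=\area(P)$, $i=i(P)$ and $b=b(P)$. The following criterion is known from \cite[3.1]{MAW05} and \cite[Section 2]{Boh24}.

\begin{prop}\label{criterion}
A half-integral polygon $P$ is pseudo-integral if and only if
\begin{equation}\label{conditions}
2A=2i+b-2\qquad\text{and}\qquad b(2P)=2b.
\end{equation}
In this case $\ehr_P(t)=At^2+\frac b2t+1$ and $i(2P)=4i+b-3$.
\end{prop}

\begin{proof}
By Theorem \ref{Ehrhart}, $\ehr_P$ is given by a polynomial $f$ on the even integers and by a polynomial $g$ on the odd integers, where $\deg(f-g)\leq1$, $g(1)=i+b$ and $g(-1)=i$. Pick's formula for the integer dilates of $2P$ gives
\[
f(t)=At^2+\frac{b(2P)}4t+1.
\]
So $f=g$ if and only if $f(1)=i+b$ and $f(-1)=i$. The sum and the difference of these two equations give \eqref{conditions}. If they hold, then $i(2P)=f(-2)=4A-b+1=4i+b-3$.
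\end{proof}

\begin{defi}
Let $y_-$ and $y_+$ be the least and the greatest second coordinate of a point of $P$, and call $h:=y_+-y_-$ the \textit{height} of $P$. For $y_-\leq y\leq y_+$ let $\lambda(y)$ be the length of the \textit{slice} $P\cap(\R\times\{y\})$ at \textit{level} $y$. We put
\[
s:=\lambda(y_-)+\lambda(y_+),\qquad M:=\max\bigl(s,\ \max_y\lambda(y)\bigr).
\]
\end{defi}

Note that a slice at a level strictly between $y_-$ and $y_+$ lies in the interior of $P$, except for its two endpoints.

\begin{lemma}\label{estimates}
Every half-integral pseudo-integral polygon $P$ satisfies
\[
b\leq M+2h\qquad\text{and}\qquad 2A\geq Mh.
\]
\end{lemma}

\begin{proof}
By \eqref{conditions}, the boundary of $P$ contains $2b$ points of $\frac12\Z^2$. The top and bottom slices together contain $2s+2$ of them, and each of the $2h-1$ levels in $\frac12\Z$ between them contains at most two. Hence $b\leq s+2h\leq M+2h$.

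The convex hull of the top and bottom slices has area $sh/2$. The convex hull of the slice at level $y$, one top point and one bottom point has area at least $\lambda(y)h/2$. Both lie in $P$, so $2A\geq Mh$.
\end{proof}

\section{Polygons with few boundary lattice points or no interior lattice points}

\begin{prop}\label{small}
Every half-integral pseudo-integral polygon $P$ has $b\geq2$. If $i=0$, then $b=3$.
\end{prop}

\begin{proof}
The first claim follows from $2b=b(2P)\geq3$.

Let $i=0$, so that $2A=b-2$. As observed in \cite[3.2]{Boh24}, the $b$ lattice points of $P$ are collinear. Indeed, otherwise their convex hull would be a lattice polygon of area $\frac b2-1=A$ by Pick's formula, and hence equal to $P$. After an affine unimodular transformation they lie on a horizontal line, so $M\geq b-1$. Lemma \ref{estimates} gives $(b-1)h\leq b-2$, and therefore $h=\frac12$. Thus $0=i(2P)=b-3$.
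\end{proof}

The two triangles in the next proof are taken from \cite[Section 3]{Boh24}.

\begin{prop}\label{triangles}
There are half-integral pseudo-integral polygons with $(i,b)=(0,3)$, and with $b=2$ and any given $i\geq1$.
\end{prop}

\begin{proof}
The triangle $T=\conv\left((0,0),(2,0),(0,\frac12)\right)$ has area $\frac12$, and $i(T)=0$, $b(T)=3$, $b(2T)=4+1+1$. The triangle $T'=\conv\left((0,1),(1,-1),(i+\frac12,0)\right)$ has the slice $[\frac12,i+\frac12]\times\{0\}$. So it has area $i$, and $i(T')=i$, $b(T')=2$, $b(2T')=2+1+1$. Both triangles satisfy \eqref{conditions}.
\end{proof}

\section{Polygons with \texorpdfstring{$i\geq 1$}{i>=1} interior lattice points and the sharp bound \texorpdfstring{$b\leq 2i+7$}{b<=2i+7}}

We begin with the examples. They arise from those in \cite[6.1]{Boh24} by aligning all slices on the left, which turns the bound $b\leq2i+7$ into a convexity condition.

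\begin{prop}\label{family}
For all integers $i\geq1$ and $3\leq b\leq2i+7$ there is a half-integral pseudo-integral polygon $P$ with $i(P)=i$ and $b(P)=b$.
\end{prop}

\begin{proof}
Let $\lambda\colon[0,\frac32]\to\R$ interpolate linearly between the values
\[
\lambda(0)=b-3,\qquad \lambda(\tfrac12)=i+\tfrac{b-3}2,\qquad \lambda(1)=i+1,\qquad \lambda(\tfrac32)=0.
\]
By assumption their successive differences satisfy $i-\frac{b-3}2\geq1-\frac{b-3}2\geq-i-1$. So $\lambda$ is concave, and
\[
P:=\left\{(x,y)\in\R^2 \mid 0\leq y\leq\tfrac32,\ 0\leq x\leq\lambda(y)\right\}
\]
is a half-integral polygon. Counting level by level, we find $i(P)=i$, $b(P)=(b-2)+2=b$ and $b(2P)=(2b-5)+2+2+1=2b$. Finally $2A=\frac12\lambda(0)+\lambda(\frac12)+\lambda(1)=2i+b-2$, so \eqref{conditions} holds.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.62]
\draw[step=1,gray,very thin] (-0.5,-0.5) grid (18.5,2.3);
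\draw[line width=1pt] (0,0)--(2,0.5)--(3,1)--(0,1.5)--cycle;
\draw[line width=1pt] (4,0)--(8,0)--(8,0.5)--(7,1)--(4,1.5)--cycle;
\draw[line width=1pt] (10,0)--(18,0)--(16,0.5)--(10,1.5)--cycle;
\foreach \n in {0,1,2,3,4,5,6,7,10,11,12,13}{\fill (\n,1) circle (3.5pt);}
\foreach \n in {0,4,5,6,7,8,10,11,12,13,14,15,16,17,18}{\fill (\n,0) circle (3.5pt);}
\end{tikzpicture}
\caption{The polygons of Proposition \ref{family} for $i=2$ and $b=3,7,11$.}
\end{figure}

To see that $b$ cannot be larger, we first show that a counterexample would be narrow.

\begin{lemma}\label{strip}
Let $P$ be a half-integral pseudo-integral polygon with $i\geq1$ and $b\geq2i+8$. Then $h<2$ after a suitable affine unimodular transformation.
\end{lemma}

\begin{proof}
Let $m$ be the largest integer such that two distinct lattice points of $P$ are congruent modulo $m\Z^2$. Their difference is $m$ times a primitive vector, so we may assume that they are $(0,0)$ and $(m,0)$. No two lattice points of $P$ are congruent modulo $(m+1)\Z^2$, whence
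\begin{equation}\label{pigeonhole}
(m+1)^2\geq i+b\geq3i+8.
\end{equation}
In particular $M\geq m\geq3$. From \eqref{conditions} and Lemma \ref{estimates} we get
\begin{equation}\label{product}
2\leq b-2i-6=2b-2A-8\leq 2M+4h-Mh-8=(4-M)(h-2).
\end{equation}

Suppose that $h\geq2$. Then \eqref{product} forces $M<4$, hence $m=3$, and $h\geq4$ because $4-M\leq1$. Now \eqref{pigeonhole} gives $i\leq2$. We obtain a contradiction by finding three interior lattice points.

After a reflection in the first axis we have $y_+\geq h/2\geq2$. By convexity, $\lambda(y)\geq3(1-y/y_+)$ for $0\leq y\leq y_+$. If $y_-<0$, we use $\lambda(0)\geq3$ and $\lambda(1)\geq\frac32$. If $y_-=0$, then $y_+\geq4$, and we use $\lambda(1)\geq\frac94$ and $\lambda(2)\geq\frac32$. In both cases we have two slices at integral levels strictly between $y_-$ and $y_+$, one longer than $2$ and the other longer than $1$. So $i\geq2+1$.
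\end{proof}

For narrow polygons we count half-integral points, as in \cite[6.3]{Boh24}.

\begin{thm}\label{bound}
Every half-integral pseudo-integral polygon $P$ with $i\geq1$ has $b\leq2i+7$.
\end{thm}

\begin{proof}
By Lemma \ref{strip} we may assume $h\leq\frac32$. We translate an interior lattice point to the origin and reflect so that $y_+\leq h/2$. Then $y_+=\frac12$ and $y_-\geq-1$. Hence all points of $\frac12\Z^2$ in the interior of $P$ lie at level $0$ or $-\frac12$.

The interior of $P$ meets the first axis in an open interval $I$ containing exactly $i$ integers. So $I$ contains at most $2i+1$ points of $\frac12\Z$ and at most $4i+3$ points of $\frac14\Z$. Let $v$ be a vertex of $P$ at level $\frac12$. The map $w\mapsto\frac12(v+w)$ sends the interior points of $P$ in $\frac12\Z\times\{-\frac12\}$ injectively to $I\cap\frac14\Z$. With Proposition \ref{criterion} we conclude that
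\[
4i+b-3=i(2P)\leq(2i+1)+(4i+3),
\]
that is, $b\leq2i+7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{criterion}, a half-integral pseudo-integral polygon has the Ehrhart polynomial $(i+\frac b2-1)t^2+\frac b2t+1$. The pair $(i,b)$ lies in the stated range by Proposition \ref{small} and Theorem \ref{bound}. Every pair in this range occurs by Propositions \ref{triangles} and \ref{family}.
\end{proof}

\begin{rem}
Lemma \ref{strip} holds for pseudo-integral polygons of any denominator $d$. Indeed, Pick's formula for the dilates of $dP$ gives $\ehr_P(t)=At^2+\frac{b(dP)}{2d}t+1$, and the values at $\pm1$ show that $2A=2i+b-2$ and $b(dP)=db$. Counting boundary points in $\frac1d\Z^2$ gives $db\leq(ds+2)+2(dh-1)$. So Lemma \ref{estimates} remains true, and the proof of Lemma \ref{strip} applies unchanged.

Thus every pseudo-integral polygon with $i\geq1$ and $b>2i+7$, such as those in \cite{MAW25} and \cite{Lis26}, has height less than $2$ in suitable lattice coordinates. A lattice polygon of height less than $2$ has no interior lattice points, so the case $d=1$ reproves Scott's bound $b\leq2i+7$.
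\end{rem}

\end{document}
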